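\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal rigidity for random block matrices and roots of matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random block matrices of Dette and Reuther, which generalize the $\beta$-Hermite ensemble. Their eigenvalues are known to lie within $O(\sqrt{\log n})$ of the roots of matrix orthogonal polynomials. For every block size, and for all parameters outside an explicit null set, we determine the true order of this error. It is $n^{-1/6}$, unless the limiting recurrence has a spectral gap at the origin, in which case it is $1$. We also prove optimal rigidity of the individual eigenvalues and the optimal rate $n^{-1}\log n$ for the convergence of the spectral distribution. This rate fails for every excluded parameter, and for some of them the order $\sqrt{\log n}$ is attained.
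\end{abstract}

\section{Introduction}

The tridiagonal model of Dumitriu and Edelman (2002) represents the $\beta$-Hermite ensemble as a random perturbation of the Jacobi matrix of the Hermite polynomials. Dette and Reuther (2010) introduced a block version of this model. Fix $p\in\mathbb N$ and $\gamma=(\gamma_1,\dots,\gamma_p)\in(0,\infty)^p$. Let $\mathbf A_k,\mathbf B_k$ ($k\ge1$) be symmetric $p\times p$ matrices whose entries on and above the diagonal are all independent. The diagonal entries of $\mathbf B_k$ are standard normal, and
\[
\sqrt2\,\mathbf B_k(a,b)\sim\chi_{\gamma_{b-a}(kp-b+1)}\quad(a<b),\qquad
\sqrt2\,\mathbf A_k(a,b)\sim\chi_{\gamma_{p-b+a}(kp-a+1)}\quad(a\le b).
\]
With the order of the blocks reversed, their matrix of size $n=mp$ is
\[
G=\begin{pmatrix}\mathbf B_1&\mathbf A_1&&\\ \mathbf A_1&\mathbf B_2&\ddots&\\ &\ddots&\ddots&\mathbf A_{m-1}\\ &&\mathbf A_{m-1}&\mathbf B_m\end{pmatrix}.\tag{1.1}
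\]
Let $F$ be obtained from $G$ by replacing the normal variables by $0$ and each $\chi_d$ by $\sqrt d$. Denote the eigenvalues of $G$ and $F$ by $\lambda_1\le\dots\le\lambda_n$ and $x_1\le\dots\le x_n$, and put
\[
\Delta_n=\max_{1\le j\le n}|\lambda_j-x_j| .
\]
If the off-diagonal blocks of $F$ are invertible, the $x_j$ are the roots of the $m$th matrix orthogonal polynomial generated by these blocks. We call them roots in all cases. Dette and Reuther proved that
\[
P(\Delta_n\ge t)\le 2n(p+1)e^{-t^2/18p^2},\qquad \Delta_n=O(\sqrt{\log n})\quad\text{a.s.},\tag{1.2}
\]
extending a result of Dette and Imhof (2007) for $p=1$. Under a non-singularity assumption they deduced the weak convergence of the spectral distribution of $G/\sqrt n$.

Guhlich, Nagel and Dette (2010) carried this approach over to Laguerre and Jacobi type matrices, and Delvaux and Dette (2012) to non-symmetric blocks. Edge limits for other block models were obtained by Bloemendal and Vir\'ag (2016) and Rider and Valk\'o (2026). We know of no improvement of the order in (1.2) for $p\ge2$.

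For $p=1$ the joint density of the eigenvalues is explicit and much more is known. Ledoux and Rider (2010) proved sharp tail bounds for the largest eigenvalue. Bourgade, Mody and Pain (2022) proved rigidity with a single factor $\log n$, and the leading constant in the bulk has been identified [see Claeys, Fahs, Lambert and Webb (2021) for $\beta=2$, and Bourgade, Lopatto and Zeitouni (2025)]. For more general tridiagonal matrices, Augeri, Butez and Zeitouni (2023) and Augeri and Zeitouni (2025) studied the modulus of the characteristic polynomial through $2\times2$ transfer matrices.

In the present paper we obtain estimates of optimal order for every $p$. They hold for \emph{regular} parameters, a condition which for given $\gamma_1,\dots,\gamma_{p-1}$ excludes only finitely many $\gamma_p$. Our main result, Theorem 3.3, states that unless there is a gap at the origin,
\[
|\lambda_j-x_j|=O_P\bigl(n^{-1/6}\,\hat\jmath^{-1/3}\log(1+\hat\jmath)\bigr)\quad\text{simultaneously for all }j,\qquad \hat\jmath=\min\{j,n+1-j\}.
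\]
The proof uses neither a joint density nor transfer matrices. We cut $G$ into $O(\log n)$ independent pieces and show, by Fredholm's expansion and Hadamard's inequality, that each piece contributes a bounded error to the eigenvalue count.

Section 2 defines regularity and contains the deterministic estimates. In Section 3 we first remove the factor $n$ from (1.2) whenever the limiting off-diagonal block is non-singular. We then prove the rigidity estimates, matching lower bounds, and the necessity of regularity. Section 4 gives examples, one of which shows that the order in (1.2) cannot be improved for all $\gamma$. Throughout, $c$ and $C$ are positive constants which depend only on $p$ and $\gamma$ and may change from line to line.

\section{Matrix orthogonal polynomials and their limiting coefficients}

After division by $\sqrt k$, the blocks of $F$ converge to
\[
A=\sqrt{p/2}\,\bigl(\sqrt{\gamma_{p-|a-b|}}\bigr)_{a,b=1}^p,\qquad
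B=\sqrt{p/2}\,\bigl(\sqrt{\gamma_{|a-b|}}\bigr)_{a,b=1}^p\qquad(\gamma_0:=0).
\]
By Rellich's theorem [see Kato (1976), Section II.6] there are orthogonal matrices $U(t)$ and numbers $\mu_i(t)$, real analytic in $t\in\mathbb R$, with $U(t)^T(B+tA)U(t)=\diag(\mu_1(t),\dots,\mu_p(t))$. We call $h_i(\theta)=\mu_i(2\cos\theta)$ the \emph{bands}. Let $\C$ be the finite set of their critical values, and let $\mu_-,\mu_+$ be their overall minimum and maximum. Since $\tr(B\pm2A)=\pm2\tr A$, we have $\mu_-<0<\mu_+$.

Let $T$ be the matrix (1.1) with constant blocks $A,B$, which generates the matrix Chebyshev polynomials of the second kind. For an interval $J$ of $L$ block indices, a subscript $J$ denotes the corresponding principal submatrix. The eigenvalues of $T_J$ are $h_i(\pi l/(L+1))$, $1\le l\le L$. Its normalized eigenvectors are sine vectors whose blocks have norm at most $\sqrt{2/L}$.

We call $\gamma$ \emph{regular} if all critical points of all bands are non-degenerate and $0\notin\C$. We say that there is a \emph{gap} if no band vanishes, that is, if $\det(B+tA)\ne0$ on $[-2,2]$.

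For fixed $\gamma_1,\dots,\gamma_{p-1}$, all but finitely many $\gamma_p$ give a regular parameter. Indeed, $\mu_i(t)=\beta_i(t)+at$, where $a=\sqrt{p\gamma_p/2}$ and $\beta_i$ does not depend on $\gamma_p$. If $\gamma$ is not regular, then for some $i$ we have $a=-\beta_i'(\pm2)$, or $a=\mp\beta_i(\pm2)/2$, or $a=-\beta_i'(t)$ at a zero $t\in(-2,2)$ of $\beta_i''$ or of $\beta_i-t\beta_i'$. Either $\beta_i'$ is constant, or these zeros are finite in number.

Define a measure $\nu$ of mass $p$ and functions $\Phi$, $M$, $\hat M$ by
\[
\int f\,d\nu=\sum_{i=1}^p\int_0^{2\pi} f(h_i(\theta))\frac{d\theta}{2\pi},\qquad
\Phi(e)=\nu((-\infty,e)),\qquad M(E)=\int_0^m\Phi(E/\sqrt s)\,ds,
\]
and $\hat M=\min\{M,n-M\}$. The distribution function $M(x\sqrt n)/n=\int_0^{1/p}\Phi(x/\sqrt s)\,ds$ does not depend on $n$. It will be the limit law.

For the rest of this section $\gamma$ is regular. The largest eigenvalue of $B+tA$ is convex in $t$. It is smaller than $\mu_+$ at $t=0$, since otherwise a band would be constant. Hence
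\[
\mu_+I-B-2A\cos\theta\ge c\sin^2\theta\; I .\tag{2.1}
\]
By non-degeneracy, $p-\Phi(e)\asymp(\mu_+-e)^{1/2}$ on $[0,\mu_+]$, and $\Phi'(e)\ge c(\mu_+-e)^{-1/2}$ near $\mu_+$. For $0\le E\le\mu_+\sqrt m$ and $k_*=(E/\mu_+)^2$ this gives
\[
\hat M(E)\asymp m(1-k_*/m)^{3/2},\qquad
M'(E)=2E\int_{E/\sqrt m}^\infty \frac{d\nu(e)}{e^{2}}\ge cE\,(\hat M(E)/m)^{1/3}.\tag{2.2}
\]
If there is no gap, then $\Phi'\ge c$ near $0$, so the same integral gives $M'(E)\ge c\sqrt m$ for $0<E\le c\sqrt m$. If there is a gap, then $|M(E)-M(0)|\le CE^2$. The case $E<0$ is analogous. Thus almost everywhere on $[\mu_-\sqrt m,\mu_+\sqrt m]$
\[
1/M'\le Cm^{-1/6}\hat M^{-1/3}+C\,|M-M(0)|^{-1/2},\tag{2.3}
\]
where the last term is needed only if there is a gap.

The main result of this section concerns slowly varying perturbations of $T$. Let $T^\circ$ be the periodic version of $T_{[1,L]}$, with blocks $A$ added in the two corners. We write $|X|_1$ and $|X|_\infty$ for the sum and the maximum of the moduli of the entries of $X$. On the lower half plane, $\arg$ takes values in $(-\pi,0)$.

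\bigskip\noindent
{\bf Theorem 2.1.} {\it Let $\gamma$ be regular and $C_0>0$. There are $c,C>0$, depending also on $C_0$, with the following property. Let $L\ge3$, let $e_1,\dots,e_L\in[-C_0,C_0]$ be monotone, and put $V=|e_L-e_1|$ and $H=T^\circ-\diag(e_xI_p)$. Suppose that $0<\eta\le c$ and $K\ge1$ satisfy
\[
\min_x\dist(e_x+\ii\eta,\C)\ge K^{-2},\qquad K\eta L\ge1,\qquad K^2V\le c .
\]
Then
\begin{gather*}
|(H-\ii\eta)^{-1}|_\infty\le CK,\qquad \max_x\Bigl|\int\frac{d\nu(y)}{y-e_x-\ii\eta}\Bigr|\le CK,\tag{2.4}\\
\Bigl|\tr\arg(H-\ii\eta)-\sum_{x=1}^L\int\arg(y-e_x-\ii\eta)\,d\nu(y)\Bigr|\le C.\tag{2.5}
\end{gather*}}

\noindent
{\bf Proof.} We combine a Wiener--Hopf type factorization with a WKB parametrix. If $|X|_1|R|_\infty\le1/2$, the Neumann series and the trace series of the logarithm give
\[
|R(I+XR)^{-1}|_\infty\le2|R|_\infty,\qquad|\log\det(I+XR)|\le1.\tag{2.6}
\]

\emph{Reduction to one band.} Let $\mathsf S$ be the cyclic shift on $\mathbb C^L$. For $f=\sum\hat f_je^{\ii j\theta}$ put $f(\mathsf S)=\sum\hat f_j\mathsf S^j$. The block circulant matrix with symbol $U(2\cos\theta)$ is orthogonal, and its entries decay exponentially in the cyclic distance from the diagonal. It therefore transforms $H$ into $\bigoplus_i(h_i(\mathsf S)-\diag(e_x))+X$ with $|X|_1\le CV$. By (2.6), applied to $sX$ for $0\le s\le1$, it suffices to prove the assertions for a single band $h$. Put $z_x=e_x+\ii\eta$ and $H_0=h(\mathsf S)-\diag(z_x)$. From now on $z$ ranges over the segment $[z_1,z_L]$, on which $\dist(z,\C)\ge K^{-2}/2$.

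\emph{Factorization.} In a thin strip around the real axis, $|h'(\theta)|$ is comparable to the distance from $\theta$ to the real critical points. Hence in this strip
\[
|h'(\theta)|^2\ge c\dist(h(\theta),\C),\qquad|\im h(\theta)|\le C|h'(\theta)|\,|\im\theta|.\tag{2.7}
\]
Every point of $[-C_0,C_0]$ has a complex neighbourhood, and a small $\tau>0$, such that $|h-z|\ge c$ on the lines $\im\theta=\pm\tau$ for $z$ in this neighbourhood. Finitely many such neighbourhoods cover $[-C_0,C_0]$. As $V$ and $\eta$ are small, our segment lies in one of them. Let $\|\cdot\|$ denote the supremum over $|\im\theta|\le\tau$ and over the segment.

Modulo $2\pi$, the even function $h-z$ has a bounded number of zeros $\pm\theta_l(z)$ in the strip, with $\im\theta_l>0$. They are simple and stay away from the boundary lines. Put
\[
\zeta_l=e^{\ii\theta_l},\qquad b_l^\pm=1-\zeta_le^{\pm\ii\theta},\qquad a_l=\ii/h'(\theta_l).
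\]
By (2.7),
\[
|a_l|+|\partial_z\zeta_l|\le CK,\qquad|\partial_z\log a_l|\le CK^2,\qquad\im\theta_l\ge c\eta|a_l|.\tag{2.8}
\]
Removing the zeros and the poles, respectively, we can write
\[
h-z=e^{\omega}\prod_lb_l^+b_l^-,\qquad\frac1{h-z}=\sum_{l,\pm}\frac{a_l}{b_l^\pm}+g,\tag{2.9}
\]
with $\omega,g$ periodic and holomorphic in the strip. For real $\theta$ we take $\omega=\log(h-z)-\sum\log b_l^\pm$ with principal branches, so $\omega$ and $\log(h-z)$ have the same mean. Put $q_l^\pm=(h-z)/b_l^\pm$. On the boundary lines $|h-z|$ and $|b_l^\pm|$ are bounded above and below. The maximum principle (applied also to $e^{\pm\omega}$ and $\partial_\theta\omega$) gives
\[
\|\omega\|+\|q_l^\pm\|\le C,\qquad\|\partial_z\omega\|+\|\partial_zq_l^\pm\|+\|g\|\le CK .
\]
Integrating the second identity in (2.9) over $\theta$ proves the second bound in (2.4).

\emph{The inverse.} For $f=f(\theta,z)$ let $\Op(f)$ be the matrix whose $y$th column is that of $f(\mathsf S,z_y)$. Then $H_0=\Op(h-z)$, and the absolute row and column sums of $\Op(f)$ are at most $C\|f\|$. For a second function $\tilde f$ with Fourier coefficients $c_j(z)$, the $y$th column of $\Op(f)\Op(\tilde f)-\Op(f\tilde f)$ is
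\[
\sum_jc_j(z_y)\bigl(f(\mathsf S,z_{y+j})-f(\mathsf S,z_y)\bigr)\delta_{y+j},
\]
with indices modulo $L$. Since $|c_j|\le\|\tilde f\|e^{-\tau|j|}$ and $\sum_y|z_{y+j}-z_y|\le2|j|V$, we obtain
\[
|\Op(f)\Op(\tilde f)-\Op(f\tilde f)|_1\le CV\|\partial_zf\|\,\|\tilde f\|.\tag{2.10}
\]
We have $\Op(b_l^\pm)=I-\mathsf S^{\pm1}\diag(\zeta_l(z_x))$. The entries of its inverse are bounded by
\[
\Bigl(1-\prod_x|\zeta_l(z_x)|\Bigr)^{-1}\le1+\Bigl(\sum_x\im\theta_l(z_x)\Bigr)^{-1}.
\]
By (2.8) and $K^2V\le c$, the numbers $|a_l(z_x)|$ are mutually comparable. So $R_l^\pm=\Op(b_l^\pm)^{-1}\diag(a_l(z_x))$ satisfies $|R_l^\pm|_\infty\le CK+C/(\eta L)\le CK$.

Put $\tilde R=\sum R_l^\pm+\Op(g)$. By (2.10), $H_0$ differs from $\Op(q_l^\pm)\Op(b_l^\pm)$ by at most $CKV$ in the norm $|\cdot|_1$, and $H_0\Op(g)$ differs from $\Op((h-z)g)$ by at most $CKV$. Moreover $\sum q_l^\pm a_l+(h-z)g=1$. Thus the absolute column sums of $H_0\tilde R-I$ are at most $CK^2V\le1/2$. This gives $|H_0^{-1}|_\infty\le2|\tilde R|_\infty\le CK$.

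\emph{The determinant.} Differentiating $\Op(e^{s\omega})e^{(1-s)\Op(\omega)}$ in $s$ and using (2.10) shows that $|\Op(e^\omega)-e^{\Op(\omega)}|_1\le CKV$. Hence
\[
\tilde H=e^{\Op(\omega)}\prod_l\Op(b_l^+)\Op(b_l^-)
\]
satisfies $|\tilde H-H_0|_1\le CKV$. On the other hand,
\[
\det\tilde H=\exp\Bigl(\sum_x\int_0^{2\pi}\log(h-z_x)\frac{d\theta}{2\pi}+O(Le^{-\tau L})\Bigr)\prod_l\Bigl(1-\prod_x\zeta_l(z_x)\Bigr)^2,
\]
and each $1-\prod_x\zeta_l(z_x)$ has positive real part.

Now replace $e_x$ by $e_1+s(e_x-e_1)$, $0\le s\le1$. By the last display and (2.6), the difference in (2.5) is congruent modulo $2\pi$ to a continuous function of $s$ bounded by $C$. As it is itself continuous, it changes by at most $2C$. For $s=0$ it is $L$ times the error of a Riemann sum for $\arg(h-z_1)$. This function has variation at most $C$, and (2.5) follows. \hfill$\Box$

\section{Sharp asymptotics for eigenvalues of random block matrices}

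We use the estimates $P(|\chi_d-\sqrt d|\ge y)\le2e^{-y^2/2}$ [see Dette and Imhof (2007)] and $0\le\sqrt d-\E\chi_d\le d^{-1/2}$. Put $D=\diag(k^{1/4}I_p)$ and $w=D^{-1}GD^{-1}-T$. Let $w^{(k)}$ consist of the blocks $(k,k)$, $(k,k+1)$ and $(k+1,k)$ of $w$. Then
\[
\text{the $w^{(k)}$ are independent},\qquad\|\E w^{(k)}\|\le C/k,\qquad\E\exp\bigl(k\|w^{(k)}\|^2/C\bigr)\le2,\tag{3.1}
\]
where $\|\cdot\|$ now denotes the operator norm. The matrix $F$ also satisfies (3.1), with a non-random $w$.

Our first result does not require regularity. Its proof replaces the norm bound behind (1.2) by a relative form bound, a familiar device in perturbation theory [see e.g.\ Zhong (2017)].

\bigskip\noindent
{\bf Theorem 3.1.} {\it If no band is constant, in particular if $\det A\ne0$, then $P(\Delta_n>t)\le Ce^{-ct^2}$ for all $n$ and $t>0$.}

\bigskip\noindent
{\bf Proof.} For $t\ge1$ and $E\in\mathbb Z$ put $Q=(|F-E|+t)^{-1/2}$. We claim that, for some $\delta>0$, the diagonal entries of $Q^2$ in block $k$ are at most
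\[
\min\{t^{-1},\,C(k+|E|)^{-\delta}\}.\tag{3.2}
\]
A coordinate vector $v$ in block $k$ has $\|Fv\|^2\le Ck$. For $k\le|E|$, Chebyshev's inequality therefore gives the bound $2/|E|+Ck/E^2\le C/|E|$.

Now let $k\ge|E|$ be large. Let $u$ be a unit vector in the spectral subspace of $F$ for $[E-k^{1/4},E+k^{1/4}]$. Multiply $u$ by the tent function of height $1$ and half-width $\sqrt k$ centred at $k$, and call the result $\tilde u$. On $J=[k-2\sqrt k,k+2\sqrt k]\cap[1,m]$ we have $\|F_J-\sqrt kT_J\|\le C$, and the commutator of $F$ with the tent function is bounded. So $\|(T_J-E/\sqrt k)\tilde u\|\le Ck^{-1/4}$. Expanding $\tilde u$ in the eigenvectors of $T_J$ and using the Cauchy--Schwarz inequality, we get
\[
|u_k|^2\le\frac C{|J|}\sum_{i,l}\Bigl(1+k^{1/2}\bigl(h_i(\tfrac{\pi l}{|J|+1})-E/\sqrt k\bigr)^2\Bigr)^{-1}\le Ck^{-\delta}.
\]
Here we used that, for a non-constant analytic $h_i$, the set $\{|h_i-e|\le y\}$ consists of boundedly many intervals of length at most $Cy^c$, uniformly in $e$. On the complementary spectral subspace $Q^2\le k^{-1/4}$. This proves (3.2).

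Write $G-\E G=\sum_\alpha\xi_\alpha\Pi_\alpha$. The $\xi_\alpha$ are independent and satisfy $\E e^{s\xi_\alpha}\le e^{Cs^2}$, and each $\Pi_\alpha$ is a bounded symmetric matrix supported in two adjacent blocks $k,k+1$. For fixed symmetric matrices $X_\alpha$ whose ranges span a space of dimension $d$, the matrix Laplace transform bound of Tropp (2012, Section 3) gives
\[
P\Bigl(\bigl\|\textstyle\sum\xi_\alpha X_\alpha\bigr\|\ge y\Bigr)\le2d\exp\Bigl(-cy^2\big/\bigl\|\textstyle\sum X_\alpha^2\bigr\|\Bigr).
\]
Put $k_1=t^{1/\delta}$, and divide the indices into the groups $k\le k_1$ (for $l=0$) and $2^{l-1}k_1<k\le2^lk_1$ (for $l\ge1$). With $\rho=\max\{2^l,|E|/k_1\}$, the bound (3.2) is at most $Ct^{-1}\rho^{-\delta}$ on group $l$. So the matrices $X_\alpha=Q\Pi_\alpha Q$ of this group satisfy
\[
\sum X_\alpha^2\le Ct^{-1}\rho^{-\delta}Q^2\le Ct^{-2}\rho^{-\delta}.
\]
Take $y=(l+2)^{-2}$ and $d\le C2^lk_1$, and sum over $l$ and $E$. With probability at least $1-Ck_1^2e^{-ct^2}$ we then have $\|Q(G-\E G)Q\|\le1$ for all $E\in\mathbb Z$.

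Since $\|\E G-F\|\le C$, this gives $\pm(G-F)\le|F-x_j|+t+C$ for every $j$. The quadratic form of $G-x_j$ is then at most $t+C$ on the span of the first $j$ eigenvectors of $F$. It is at least $-t-C$ on the span of the last $n-j+1$. The minimax principle yields $\Delta_n\le t+C$. \hfill$\Box$

\bigskip
Let $N_J(E)$ be the number of eigenvalues of $G_J$ below $E$, and let $N=N_{[1,m]}$.

\bigskip\noindent
{\bf Theorem 3.2.} {\it Let $\gamma$ be regular. For all $n$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
|N(E)-M(E)|\le C\bigl(\log(2+\hat M(E))+t\bigr)\qquad\text{for all }E\in\mathbb R.\tag{3.3}
\]
The counting function of the roots satisfies (3.3) with $t=1$. In particular, the Kolmogorov distance between the spectral distribution of $G/\sqrt n$ and its limit is $O(n^{-1}\log n)$ almost surely.}

\bigskip\noindent
{\bf Proof.} We use only (3.1), so the argument covers $F$ as well. Fix $E$ and put
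\[
e_k=E/\sqrt k,\qquad\ell_k=k\min\{1,\dist(e_k,\C)\}+k^{1/3},\qquad Y_J=N_J(E)-\sum_{k\in J}\Phi(e_k).
\]
By Sylvester's law of inertia, $N_J(E)$ is the number of negative eigenvalues of $(T+w-\diag(e_kI_p))_J$. Variables $Y_J$ for disjoint intervals are independent, $|Y_{\{k\}}|\le p$, and the rank inequality gives
\[
|Y_{J\cup J'}-Y_J-Y_{J'}|\le p\qquad\text{for adjacent }J,J'.\tag{3.4}
\]
We need two auxiliary results, which are proved afterwards.

\bigskip\noindent
{\bf Lemma A.1.} {\it For all $m$ and $s>0$ we have $P(\lambda_n\ge\mu_+\sqrt m+sm^{-1/6})\le Ce^{-cs^{3/2}}$. The same bound holds for $P(\lambda_1\le\mu_-\sqrt m-sm^{-1/6})$.}

\bigskip\noindent
{\bf Lemma A.2.} {\it For every $C_0$ there are $c_0,b>0$ such that $P(|Y_J|>b)\le1/10$ whenever $|e_k|\le C_0$ and $J$ is a subinterval of $[k,k+c_0\ell_k]$.}

\bigskip
We first upgrade such bounds by a stopping argument of Ottaviani and Hoffmann-J\o rgensen type [see Hoffmann-J\o rgensen (1974)]. Suppose that $P(|Y_{J'}|>b)\le1/10$ for all subintervals $J'$ of $J$. For $a\in J$ let $\tau$ be the first $k\in J$, $k\ge a$, with $|Y_{[a,k]}|>2b+p$. If $\tau=k$ and $|Y_{(k,\max J]}|\le b$, then $|Y_{[a,\max J]}|>b$ by (3.4). By independence, $\tau$ exists with probability at most $1/9$. Moreover $|Y_{[a,\tau]}|\le2b+3p$. Restarting at $\tau+1$ gives
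\[
P\bigl(|Y_J|>l(2b+4p)\bigr)\le9^{-l}\qquad(l\ge1).\tag{3.5}
\]

Next let $J$ be any interval on which $|e_k|\le C_0$. There $|\ell_{k+1}-\ell_k|\le C$. Hence $J$ can be cut into at most $1+C\sum_J\ell_k^{-1}$ pieces of the kind considered in Lemma A.2. By (3.4), (3.5) and independence,
\[
\E e^{c|Y_J|}\le\exp\Bigl(C+C\sum_{k\in J}\ell_k^{-1}\Bigr).\tag{3.6}
\]

Now let $0\le E\le\mu_+\sqrt m$ and $k_*=(E/\mu_+)^2$; negative $E$ are treated in the same way. For a large constant $s_0$, let $k_0=\lfloor k_*-s_0k_*^{1/3}\rfloor$ if this is at least $k_*/2$, and $k_0=0$ otherwise. By Lemma A.1, with probability at least $9/10$ we have $G_{[1,k_0]}<E$. In that case $Y_J=0$ for all $J\subset[1,k_0]$. So (3.5) applies to $[1,k_0]$.

On $(k_0,m]$ the $e_k$ are bounded by a constant $C_0$, and since $0\notin\C$,
\[
\frac1{\ell_k}\le\frac Ck+\sum_{a\in\C,\ a>0}\frac C{|k-(E/a)^2|+k^{1/3}}.
\]
The sum over $k_0<k\le m$ is always at most $C\log(2+m)$. If $k_*\ge(1-\eps)m$ for a small fixed $\eps$, only $a=\mu_+$ contributes more than a constant. The sum is then at most $C\log(2+(m-k_*)m^{-1/3})$. By (2.2) it is at most $C\log(2+\hat M(E))$ in both cases.

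Since $|\sum_{k\le m}\Phi(e_k)-M(E)|\le p$ by monotonicity, (3.6) now gives (3.3) for fixed $E$. Let $\kappa_0<\dots<\kappa_n$ be the points of $[\mu_-\sqrt m,\mu_+\sqrt m]$ with $M(\kappa_j)=j$. Apply the result at each $\kappa_j$, with $t$ replaced by $t+1+2\log(2+\hat M(\kappa_j))$. A union bound and the monotonicity of $N$ and $M$ give (3.3) for all $E$. The last assertion follows from the Borel--Cantelli lemma.

\bigskip\noindent
{\bf Proof of Lemma A.1.} We adapt the variational method of Ram\'{\i}rez, Rider and Vir\'ag (2011) and Ledoux and Rider (2010). We treat $\lambda_n$ and may assume that $s$ is large. Put $E=\mu_+\sqrt m+sm^{-1/6}$ and $d_k=E/\sqrt k-\mu_+$.

Extend $u\in\mathbb R^n$ by zero, put $\hat u_k=(u_k,u_{k+1})$, and regard $w^{(k)}$ as a $2p\times2p$ matrix. By (2.1) and $d_{k+1}\ge cd_k$ for $k<m$, the inequality $G<E$ holds if for all $u\ne0$
\[
\sum_{k\le m}\langle\hat u_k,w^{(k)}\hat u_k\rangle<c\sum_k|\hat u_{k+2}-\hat u_k|^2+c\sum_{k\le m}d_k|\hat u_k|^2.\tag{3.7}
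\]
If $k\le m/2$ or $s\ge m^{2/3}$, then $kd_k^2\ge c(m+s^{3/2})$. So $\|w^{(k)}\|<cd_k$ for all these $k$, outside an event of probability $Ce^{-cs^{3/2}}$.

For $s<m^{2/3}$ put $L=\lceil m^{1/3}s^{-1/2}\rceil$. Split each parity class of $(m/2,m]$ into consecutive progressions $\mathcal P$ with between $L$ and $2L$ terms. On the $i$th progression from the top ($i\ge0$) we have
\[
d_k\ge d_{\mathcal P}:=c(sm^{-2/3}+iL/m)\ge cL^{-2}.
\]
Let $\Xi$ be the largest norm of a partial sum of the $w^{(k)}$ along $\mathcal P$. Let $\alpha^2$ and $\beta^2$ be the sums of $|\hat u_k|^2$ and $|\hat u_{k+2}-\hat u_k|^2$ over $\mathcal P$. Summation by parts bounds the contribution of $\mathcal P$ to the left side of (3.7) by $C\Xi(L^{-1}\alpha^2+\alpha\beta)$.

This is a small multiple of $d_{\mathcal P}\alpha^2+\beta^2$ if $\Xi\le c\sqrt{d_{\mathcal P}}$. The means of the partial sums are $O(L/m)$, which is negligible for large $s$. By (3.1) and Doob's inequality, applied entrywise, the condition fails with probability at most $C\exp(-cd_{\mathcal P}m/L)\le Ce^{-c(s^{3/2}+i)}$. Summing over $i$ proves the lemma.

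\bigskip\noindent
{\bf Proof of Lemma A.2.} Since $|Y_J|\le p|J|$, we may assume that $L=|J|$ is large. Then $L\le2c_0\ell_k$. Put $K^2=8k/\ell_k$, $\eta=1/(KL)$ and $\sigma^2=1/k$. The variation $V$ of $e_x$ over $[k,k+c_0\ell_k]$ satisfies $K^2V\le Cc_0$, and $K^2L\sigma^2\le16c_0$.

If $\ell_k\ge2k^{1/3}$, then $\dist(e_x,\C)\ge\ell_k/(4k)\ge K^{-2}$ on $J$. Otherwise $\eta K^2=K/L\ge1/(2c_0)$, so $\eta\ge K^{-2}$. Thus, for small $c_0$, Theorem 2.1 applies to $H=T^\circ-\diag(e_xI_p)_{x\in J}$, with $2K$ in place of $K$, at each of the four spectral parameters
\[
z\in\{\ii\eta,\ 2\ii\eta,\ \ii\eta+\eta,\ \ii\eta-\eta\}.
\]

For one of these points let $R=(H-z)^{-1}$, so that $|R|_\infty\le CK$. Fredholm's expansion reads $\det(I+sw_JR)=1+\sum_{j\ge1}s^j\mathcal D_j$, where
\[
\mathcal D_j=\frac1{j!}\sum_{a_1,b_1,\dots,a_j,b_j}w_{a_1b_1}\cdots w_{a_jb_j}\det\bigl(R_{b_ia_l}\bigr)_{i,l=1}^j .
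\]
By Hadamard's inequality each determinant is at most $j^{j/2}(CK)^j$. Hence
\[
\E|\mathcal D_j|^2\le\frac{j^j(CK)^{2j}}{j!^2}\,\Sigma_{2j},\qquad\Sigma_q:=\sum|\E\,w_{a_1b_1}\cdots w_{a_qb_q}|.
\]
By (3.1), for $y>0$,
\[
\sum_{q\ge0}\Sigma_q\frac{y^q}{q!}\le\prod_{x\in J}\Bigl(1+y|\E w^{(x)}|_1+\sum_{q\ge2}\frac{y^q}{q!}\E|w^{(x)}|_1^q\Bigr)\le\exp\bigl(CL\sigma^2(y+y^2)\bigr).
\]
The choice $y^2=j/(L\sigma^2)\ge1$ gives $\Sigma_{2j}\le(2j)!\,(CL\sigma^2/j)^j$. Therefore
\[
\E|\mathcal D_j|^2\le\binom{2j}j(CK^2L\sigma^2)^j\le(Cc_0)^j .
\]
For small $c_0$ it follows that, with probability at least $9/10$, $\sum_j|\mathcal D_j|\le1/2$ at all four points. On this event $\det(I+sw_JR)$ stays within $1/2$ of $1$ for $0\le s\le1$. So (2.5) also holds for $H'=H+w_J$ at these points.

Put $\psi_z(y)=-\pi^{-1}\arg(y-z)$, $f_1=2\psi_{\ii\eta}-\psi_{2\ii\eta}$ and $f_2=\psi_{\ii\eta+\eta}-\psi_{\ii\eta-\eta}$. We have shown that
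\[
\tr f(H')=\sum_{x\in J}\int f(y-e_x)\,d\nu(y)+O(1)\qquad\text{for }f=f_1,f_2 .
\]
The terms of order $\eta/y$ in $f_1$ cancel as $|y|\to\infty$. Hence
\[
|1_{\{y<0\}}-f_1(y)|\le Cf_2(y),\qquad f_2(y)\asymp\eta^2/(y^2+\eta^2).
\]
By (2.4), the sum of integrals for $f_2$ is at most $C\eta LK=C$. So $H'$ has $\sum_J\Phi(e_x)+O(1)$ negative eigenvalues. Removing the corner blocks changes this number by at most $p$. This proves the lemma and completes the proof of the theorem. \hfill$\Box$

\bigskip
We can now prove our main result.

\bigskip\noindent
{\bf Theorem 3.3.} {\it Let $\gamma$ be regular and suppose that there is no gap. For all $n$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
|\lambda_j-x_j|\le C\,n^{-1/6}\,\frac{\log(1+\hat\jmath)+t}{(\hat\jmath+t)^{1/3}}\qquad\text{for all }j=1,\dots,n.\tag{3.8}
\]
In particular,
\[
P(\Delta_n>tn^{-1/6})\le Ce^{-ct^{3/2}},\qquad\Delta_n=O\bigl(n^{-1/6}(\log n)^{2/3}\bigr)\quad\text{a.s.},\tag{3.9}
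\]
however the matrices of different sizes are coupled. If there is a gap, (3.8) holds with the additional term $C(\log n+t)(1+|j-M(0)|)^{-1/2}$ on the right.}

\bigskip\noindent
{\bf Proof.} With probability at least $1-e^{-t}$, both (3.3) holds and all eigenvalues are within $Ct^{2/3}m^{-1/6}$ of $[\kappa_0,\kappa_n]$, by Lemma A.1. We have $N(\lambda_j)<j\le N(\lambda_j+0)$ and $\hat M(\lambda_j)\le\hat\jmath+|M(\lambda_j)-j|$. So (3.3) implies
\[
|M(\lambda_j)-j|\le b_j:=C(\log(1+\hat\jmath)+t).
\]
Let $\lambda_j'$ be the point of $[\kappa_0,\kappa_n]$ nearest to $\lambda_j$. Integrating (2.3) with respect to $M$, from $j$ to $M(\lambda_j)$, gives
\[
|\lambda_j'-\kappa_j|\le Cm^{-1/6}b_j(\hat\jmath+b_j)^{-1/3}+Cb_j(1+|j-M(0)|)^{-1/2},
\]
where the last term occurs only if there is a gap. If $\lambda_j'\ne\lambda_j$, then $\hat\jmath\le b_j+1$ and hence $\hat\jmath\le Ct$. In this case $|\lambda_j-\lambda_j'|\le Ct^{2/3}m^{-1/6}$ is also bounded by the right side of (3.8).

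The same estimates hold for $|x_j-\kappa_j|$ with $t=1$, and (3.8) follows. Its right side is at most $Cn^{-1/6}t^{2/3}$. Together with the Borel--Cantelli lemma this gives (3.9). \hfill$\Box$

\bigskip
The proofs of Theorems 3.2 and 3.3 apply unchanged to any block tridiagonal matrix satisfying (3.1), whatever the distribution of its entries. For the matrix (1.1) the next result shows that the bounds have the correct order.

\bigskip\noindent
{\bf Theorem 3.4.} {\it Let $\gamma$ be regular and $n$ large.
\begin{itemize}
\item[(i)] $P(\Delta_n\ge tn^{-1/6})\ge e^{-Ct^{3/2}}$ for $1\le t\le m^{2/3}$.
\item[(ii)] If there is a gap, then $P(\Delta_n\ge1)\ge c$.
\item[(iii)] Each of the following events has probability at least $1/3$:
\[
\sup_E|N(E)-M(E)|\ge c\log n,\qquad\max_{cn\le j\le(1-c)n}|\lambda_j-x_j|\ge cn^{-1/2}\log n .
\]
\end{itemize}
Consequently $\E\Delta_n\asymp n^{-1/6}$ if there is no gap, and $\E\Delta_n\asymp1$ if there is one.}

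\bigskip\noindent
{\bf Proof.} (i) By the Perron--Frobenius theorem, $\mu_+$ is an eigenvalue of $B+2A$. Let $v$ be a corresponding eigenvector and $L=\lceil m^{1/3}t^{-1/2}\rceil$. Let $u$ be the unit vector on the last $L$ blocks proportional to $(\sin(\pi x/(L+1))v)_{x=1}^L$. Then
\[
\langle u,Fu\rangle\ge\mu_+\sqrt m-C\sqrt m\,L^{-2}-CLm^{-1/2}\ge x_n-Ctm^{-1/6},
\]
by Lemma A.1 for $F$. The diagonal entries contribute to $\langle u,(G-F)u\rangle$ a centred normal variable of variance at least $1/(pL)$. The other entries contribute an independent variable of second moment at most $C/L$. So $\lambda_n-x_n\ge tm^{-1/6}$ with probability at least $c\exp(-Ct^2m^{-1/3}L)\ge e^{-Ct^{3/2}}$.

(ii) The matrix $T_J$ has $|J|\Phi(0)$ negative eigenvalues, where $\Phi(0)\ge1$, and its spectrum is bounded away from $0$. Fix a large $k_1$ and put $k_2=k_1+p+1$. By (3.1) and interlacing, $F$ has at least $(m-k_1)\Phi(0)$ negative eigenvalues. Also by (3.1), $N_{(k_2,m]}(1)=(m-k_2)\Phi(0)$ with probability at least $1/2$. Independently, $G_{[1,k_2]}>1$ with positive probability. On both events (3.4) gives $N(1)<(m-k_1)\Phi(0)$. So $x_j<0$ and $\lambda_j\ge1$ for some $j$.

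(iii) We use the following observation. Replacing $E$ by $E+u$ in $N_J(E)$ is the same as shifting $p|J|$ standard normal variables by $-u$. The likelihood ratio $Z$ of this shift satisfies
\[
\E Z^2=e^{p|J|u^2}.\tag{3.10}
\]
Let $q=\lceil m^{1/4}\rceil$. Take points $E_1<\dots<E_q$ in $[\frac12\mu_+\sqrt m,\frac34\mu_+\sqrt m]$ at mutual distance at least $2\mu_+$, and arbitrary numbers $y_1,\dots,y_q$. We claim that
\[
P\bigl(\max_i|N(E_i)-y_i|\ge c\log m\bigr)\ge1/2-o(1).\tag{3.11}
\]
Put $k_i=(E_i/\mu_+)^2$ and $r=\lfloor\eps\log m\rfloor$ with $\eps$ small. The windows $(k_i-\sqrt m,k_i+\sqrt m]$ are disjoint. Cut the $i$th window into
\[
I_i=(k_i-\sqrt m,\,k_i+2^{-r}\sqrt m\,],\qquad J_{il}=(k_i+2^{-l}\sqrt m,\,k_i+2^{1-l}\sqrt m\,]\quad(1\le l\le r),
\]
and let $I_i'=(k_i+\sqrt m,m]$. All variables $Y$ with index $i$ are taken at the energy $E_i$. By Lemma A.1, with probability $1-o(1)$ we have $Y_{[1,k_i-\sqrt m]}=0$ for every $i$.

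Let $J=J_{il}$, $L=|J|$ and $u=aL^{-1/2}$ with $a$ a constant. For $k\in J$ we have $\mu_+-(E_i\pm u)/\sqrt k\asymp L/m$. At the energies $E_i\pm u$, therefore, $\ell_k\ge cL$ and the right side of (3.6) is bounded independently of $a$. Moreover, since $\Phi'(e)\ge c(\mu_+-e)^{-1/2}$, passing from $E_i$ to $E_i\pm u$ changes $\sum_J\Phi(e_k)$ by at least $ca$. For large $a$ we get, for both signs,
\[
P\Bigl(\pm\Bigl(N_J(E_i\pm u)-\sum_{k\in J}\Phi(E_i/\sqrt k)\Bigr)\ge2p\Bigr)\ge1/2 .
\]
By (3.10) and the Cauchy--Schwarz inequality, $P(\pm Y_J\ge2p)\ge e^{-pa^2}/4$.

Let $s_i\in\{\pm1\}$ be the sign of $\sum_{k\le m}\Phi(E_i/\sqrt k)+\operatorname{med}Y_{I_i}+\operatorname{med}Y_{I_i'}-y_i$, where med denotes a median. Let $\mathcal A_i$ be the event that $s_i(Y_{I_i}-\operatorname{med}Y_{I_i})\ge0$ and $s_iY_{J_{il}}\ge2p$ for all $l$. These events are independent, and for small $\eps$ each has probability at least $m^{-1/5}$. So one of them occurs with probability $1-o(1)$.

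The event that $\mathcal A_i$ is the first to occur is independent of $Y_{I_i'}$. With conditional probability at least $1/2$ we therefore also have $s_i(Y_{I_i'}-\operatorname{med}Y_{I_i'})\ge0$. Then (3.4) gives $s_i(N(E_i)-y_i)\ge2pr-p(r+2)$, which proves (3.11).

The choice $y_i=M(E_i)$ gives the first assertion. For the second, put $\delta=c'm^{-1/2}\log m$ with $c'$ small. By averaging over $E$, we can choose the $E_i$ so that each $[E_i-\delta,E_i+\delta]$ contains at most $Cc'\log m$ roots. Let $y_i$ be the number of roots below $E_i$. On the event in (3.11), some index $j=y_i+O(\log m)$ satisfies $|\lambda_j-x_j|\ge\delta$. By Theorem 3.2 it lies in $[cn,(1-c)n]$.

The statements on $\E\Delta_n$ follow from (i), (ii), (3.9) and Theorem 3.1. \hfill$\Box$

\bigskip
If the matrices of different sizes are independent, (i) and the second Borel--Cantelli lemma show that the almost sure rate in (3.9) is also exact. Finally, regularity is precisely the condition under which Theorem 3.2 holds.

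\bigskip\noindent
{\bf Theorem 3.5.} {\it If $\gamma$ is regular, then $\E\sup_E|N(E)-M(E)|^2\asymp(\log n)^2$ for large $n$. If $\gamma$ is not regular, then $\sup_E\Var N(E)\ge cn^{2/15}$ for large $n$.}

\bigskip\noindent
{\bf Proof.} The first assertion follows from Theorems 3.2 and 3.4. For the second, put $d=m^{-2/5}$. If $0\in\C$, put $a=0$, $\rho=2$ and $L=\lfloor m/2\rfloor$. Otherwise let $a$ be the value of a band at a degenerate critical point, and put $\rho=3$ and $L=\lfloor dm\rfloor$. Let $J$ consist of the last $L$ blocks. In both cases $T_J$ has at least $cLd^{1/\rho}$ eigenvalues in $[a-d,a+d]$.

For $E_\pm=(a\pm C_1d)\sqrt m$ with $C_1$ large, we have $\pm(E_\pm/\sqrt k-a)\ge2d$ on $J$. Since $\|w_J\|<d$ with probability tending to $1$,
\[
\E N_J(E_+)-\E N_J(E_-)\ge cLd^{1/\rho}.
\]
Divide $[E_-,E_+]$ into at most $Cd\sqrt{mL}$ steps of length $u\le L^{-1/2}$. For one of these steps,
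\[
\E N_J(E+u)-\E N_J(E)\ge c\sqrt{L/m}\;d^{1/\rho-1}\ge cm^{1/15}.
\]
The left side equals $\operatorname{Cov}(N_J(E),Z)$, so (3.10) gives $\Var N_J(E)\ge cm^{2/15}$. By (3.4), $N(E)$ differs by at most $p$ from the sum of $N_J(E)$ and an independent variable. The assertion follows. \hfill$\Box$

\section{Examples}

For $p=1$ the only band is $\sqrt{2\gamma_1}\cos\theta$, so every parameter is regular and there is no gap. For $p=2$ the bands are
\[
\pm\sqrt{\gamma_1}+2(\sqrt{\gamma_2}\pm\sqrt{\gamma_1})\cos\theta .
\]
There is never a gap, and $\gamma$ is regular if and only if $\gamma_2/\gamma_1\notin\{1/4,\,1,\,9/4\}$. For all other ratios $\E\Delta_n\asymp n^{-1/6}$.

A gap can occur for $p=3$. If $\gamma=(1,9,4)$, the eigenvalues of $\sqrt{2/3}\,(B+tA)$ are
\[
t-3,\qquad\tfrac12\Bigl(5t+3\pm\sqrt{73t^2+54t+17}\Bigr).
\]
The product of the last two is $-12t^2-6t-2<0$, so there is a gap. Their second derivatives never vanish, and their first derivatives do not vanish at $t=\pm2$. So $\gamma$ is regular and $\E\Delta_n\asymp1$. Here $\det A\ne0$, which shows that the order in Theorem 3.1 cannot be improved under its hypothesis.

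That hypothesis cannot be dropped either. Let $p=4$ and
\[
(\sqrt{\gamma_1},\sqrt{\gamma_2},\sqrt{\gamma_3},\sqrt{\gamma_4})=(1,\ 2+\sqrt2,\ 3+2\sqrt2,\ 4+2\sqrt2).
\]
The unit vector $v$ proportional to $(1,-1-\sqrt2,1+\sqrt2,-1)^T$ satisfies $Av=Bv=0$. We show that $\Delta_n\ge c\sqrt{\log n}$ with probability tending to $1$.

Let $n_+$ be the number of positive eigenvalues of $T_{[1,m]}$. Since $\|F-DTD\|\le C$, we have $x_{n-n_+}\le C$. Put $J=(\sqrt m,m]$ and $E=\eps\sqrt{\log m}$. Let $\mathcal V_1$ be spanned by the eigenvectors of $T_J$ with eigenvalue at least $m^{-1/5}$. Each band is constant or non-constant analytic, so $\dim\mathcal V_1\ge n_+-m^{1-c}$.

Let $\mathcal V_2\subset\ker T_J$ be spanned by the copies of $v$ in those even blocks $k>m/2$ for which $v^T\mathbf B_kv\ge2E$. These events are independent and have probability at least $cm^{-C\eps^2}$, because of the normal entries. For small $\eps$ we thus have $\dim\mathcal V_1+\dim\mathcal V_2>n_+$ with probability tending to $1$.

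With probability tending to $1$ we also have $\|w^{(k)}\|\le C\sqrt{\log m/k}$ for all $k\le m$. Then, for $u=u_1+u_2\ne0$ with $u_i\in\mathcal V_i$, the quadratic form of $(T+w-\diag(Ek^{-1/2}I_p))_J$ is at least
\[
\tfrac12m^{-1/5}|u_1|^2-C\sqrt{\log m/m}\;|u_1||u_2|+Em^{-1/2}|u_2|^2>0 .
\]
So $G_J$, and hence $G$, has more than $n_+$ eigenvalues above $E$. This means $\lambda_{n-n_+}>\eps\sqrt{\log m}$, and the order in (1.2) is attained.

We have not determined the exact order of $\Delta_n$ for every non-regular parameter, nor the leading constants in the regular case.

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

F.\ Augeri, R.\ Butez and O.\ Zeitouni (2023). A CLT for the characteristic polynomial of random Jacobi matrices, and the G$\beta$E. Probab.\ Theory Related Fields 186; arXiv:2011.06870.

F.\ Augeri and O.\ Zeitouni (2025). Maximum of the characteristic polynomial of random Jacobi matrices. arXiv:2512.13289.

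A.\ Bloemendal and B.\ Vir\'ag (2016). Limits of spiked random matrices II. Ann.\ Probab.\ 44, 2726--2769.

P.\ Bourgade, P.\ Lopatto and O.\ Zeitouni (2025). Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices. Geom.\ Funct.\ Anal.\ 35; arXiv:2312.13335.

P.\ Bourgade, K.\ Mody and M.\ Pain (2022). Optimal local law and central limit theorem for $\beta$-ensembles. Comm.\ Math.\ Phys.\ 390; arXiv:2103.06841.

T.\ Claeys, B.\ Fahs, G.\ Lambert and C.\ Webb (2021). How much can the eigenvalues of a random Hermitian matrix fluctuate? Duke Math.\ J.\ 170; arXiv:1906.01561.

S.\ Delvaux and H.\ Dette (2012). Zeros and ratio asymptotics for matrix orthogonal polynomials. J.\ Anal.\ Math.\ 118; arXiv:1108.5155.

H.\ Dette and L.A.\ Imhof (2007). Uniform approximation of eigenvalues in Laguerre and Hermite $\beta$-ensembles by roots of orthogonal polynomials. Trans.\ Amer.\ Math.\ Soc.\ 359, 4999--5018.

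H.\ Dette and B.\ Reuther (2010). Random block matrices and matrix orthogonal polynomials. J.\ Theoret.\ Probab.\ 23; arXiv:0809.4601.

I.\ Dumitriu and A.\ Edelman (2002). Matrix models for beta ensembles. J.\ Math.\ Phys.\ 43, 5830--5847.

M.\ Guhlich, J.\ Nagel and H.\ Dette (2010). Random block matrices generalizing the classical Jacobi and Laguerre ensembles. J.\ Multivariate Anal.\ 101, 1884--1897.

J.\ Hoffmann-J\o rgensen (1974). Sums of independent Banach space valued random variables. Studia Math.\ 52, 159--186.

T.\ Kato (1976). Perturbation Theory for Linear Operators. Springer, Berlin.

M.\ Ledoux and B.\ Rider (2010). Small deviations for beta ensembles. Electron.\ J.\ Probab.\ 15, 1319--1343.

J.A.\ Ram\'{\i}rez, B.\ Rider and B.\ Vir\'ag (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. J.\ Amer.\ Math.\ Soc.\ 24, 919--944.

B.\ Rider and B.\ Valk\'o (2026). Solvable families of random block tridiagonal matrices. SIGMA 22, 049.

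J.A.\ Tropp (2012). User-friendly tail bounds for sums of random matrices. Found.\ Comput.\ Math.\ 12, 389--434.

Y.\ Zhong (2017). Eigenvector under random perturbation: a nonasymptotic Rayleigh--Schr\"odinger theory. arXiv:1702.00139.

\end{document}
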